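\documentclass[oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\newcommand{\bd}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the triple boundary lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triple boundary lemma of Koropecki, Le Calvez and Tal says that, for an orientation-preserving homeomorphism of the sphere, a closed disk disjoint from its image can meet three disjoint invariant open disks only if its boundary cuts out a trapping region in one of them. We give a shorter, self-contained proof. Because a Klein bottle has no room for three disjoint M\"obius bands, one of the invariant disks carries an integer-valued Lyapunov function, and this function provides the trapping region. The same proof works in genus $g$, with the optimal number $2g+3$ in place of three.
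\end{abstract}

\maketitle

This note gives a new proof of a theorem of Koropecki, Le Calvez and Tal \cite[Theorem 1]{klt}:

\begin{theorem}\label{th:free}
Let $f$ be an orientation-preserving homeomorphism of $\SS^2$ without wandering points. A closed topological disk $B$ with $f(B)\cap B=\emptyset$ meets at most two members of any family of pairwise disjoint $f$-invariant open topological disks.
\end{theorem}

Taking for $B$ a small neighborhood of a non-fixed point gives:

\begin{corollary}
For such a map, the boundaries of three pairwise disjoint invariant open topological disks have only fixed points in common.
\end{corollary}

In \cite{klt} this is used to show that an area-preserving homeomorphism is periodic on any invariant Wada continuum. The theorem also simplifies the proof of the bounds on invariant disks from \cite{kt-strictly, kt-fully}, and it has since been applied to annulus dynamics \cite{ct, piran}.

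The full result of \cite{klt} allows wandering points, and its statement needs some terminology from that paper. Let $U$ be an $f$-invariant open topological disk, and write $\cl_U$ and $\bd_U$ for closure and boundary relative to $U$. A \emph{cross-cut} is an open simple arc in $U$ whose closure is an arc with two distinct endpoints in $\bd U$. It has two sides in $U$, called \emph{cross-sections}. A \emph{boundary trapping region} is a nonempty union $W$ of pairwise disjoint cross-sections, forming a locally finite family in $U$, such that
\[
f(\cl_U W)\subset W\qquad\text{or}\qquad f^{-1}(\cl_U W)\subset W.
\]
A loop is \emph{trapping} in $U$ if it contains $\bd_U W$ for some such $W$.

We prove the result in this full form \cite[Theorem 4]{klt}:

\begin{theorem}\label{th:trap}
Let $f$ be an orientation-preserving homeomorphism of $\SS^2$, and let $B$ be a closed topological disk with $f(B)\cap B=\emptyset$ which meets three pairwise disjoint $f$-invariant open topological disks. Then $\bd B$ is trapping in at least one of them.
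\end{theorem}

The original proof, which is the only one we know of, rests on a maximal cross-cut lemma \cite[Lemma 5]{klt} adapted from \cite[Lemma 4.6]{kln}. There one orders the cross-cuts lying in $\bd B\cup f(\bd B)$, shows that maximal ones exist, and finds a maximal cross-cut with maximal image by means of two inductive constructions. A plane separation theorem then gives, in each non-trapping disk, an arc from some $z\in\bd B$ to $f(z)$ that otherwise avoids $B\cup f(B)$. Three such arcs are shown to be incompatible.

Here that lemma is replaced by a parity argument. In one of the disks we count the crossings of $\bd B$ with suitable signs. Applying $f$ changes the count by a constant, up to an error of at most $1$. The constant is odd, hence nonzero, so the count is monotone along orbits. This proves Theorem \ref{th:free} at once, and gives a trapping set bounded by arcs of $\bd B$. For Theorem \ref{th:trap} it only remains to put that set in the required shape.

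Two ingredients go back to \cite{klt}. Our use of the Klein bottle is a homological version of the last step there, since each of the three arcs closes up to a one-sided loop. The side $D(\alpha)$ of a cross-cut, and the remark that it is trapping if it meets its image, come from the proof of \cite[Lemma 5]{klt}. Following arrows to a sink or to infinity is the usual fixed point argument for trees, and the link between Lyapunov functions and trapping sets is classical \cite{conley}.

Besides the Jordan--Schoenflies theorem we use two textbook facts. A nonorientable surface contains a one-sided simple loop, and such a loop has self-intersection number $1$ modulo $2$. For a closed connected surface $K$, the space $H_1(K;\Z/2)$, on which these intersection numbers define a bilinear form, has dimension $2-\chi(K)$.

\subsection{A Lyapunov function}

Let $f$ and $B$ be as in Theorem \ref{th:trap}, and put $\gamma=\bd B$. Each of the three disks meets both $B$ and $f(B)$, so it meets $\gamma$. Hence, if $U$ is one of them, the components of $\gamma\cap U$ are cross-cuts of $U$. They are open in $\gamma$, so a compact subset of $U$ meets only finitely many of them.

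Any family of these cross-cuts has a \emph{dual tree}. Its vertices are the regions into which the family cuts $U$, and each cross-cut is an edge joining the two regions adjacent to it. This graph is a tree because $U$ is connected and every cross-cut separates $U$.

\begin{lemma}\label{lem:lyap}
On one of the three disks, say $U$, there is a function $\phi\colon U\to\Z$ such that:
\begin{enumerate}
\item $\phi$ is locally constant with even values on $U\cap B$, is locally constant with odd values on $U\sm B$, and jumps by $\pm1$ across $\gamma$;
\item $\phi\circ f\geq\phi$ on $U$, with strict inequality on $U\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the annulus $A=\SS^2\sm\inter(B\cup f(B))$, glue each $z\in\gamma$ to $f(z)$. The result is a closed surface $K$ with $\chi(K)=0$, in fact a Klein bottle. Since the three disks are invariant, their intersections with $A$ project to three disjoint open subsets of $K$. One of these is orientable. Otherwise $K$ would contain three disjoint one-sided loops, and their intersection matrix modulo $2$ would be the identity, whereas $\dim H_1(K;\Z/2)=2$.

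Let $U$ be the corresponding disk, and orient the projection of $U\cap A$. Define a locally constant function $c\colon U\cap A\to\{\pm1\}$ by letting $c=1$ where this orientation agrees with that of the sphere, and $c=-1$ elsewhere. Then
\begin{equation}\label{eq:sign}
c(f(z))=-c(z)\qquad\text{for } z\in\gamma\cap U.
\end{equation}
Indeed, direct $\gamma$ so that $A$ is on its left. As $f$ preserves orientation, $A$ is also on the left of $f(\gamma)$. In $K$ these two collars lie on opposite sides of the glued curve, so exactly one of them keeps its orientation.

Using the dual tree of all the components of $\gamma\cap U$, define $\phi$ on $U\sm\gamma$ as follows: it is $0$ on one region inside $B$, and it jumps by $c(z)$ whenever one leaves $B$ through a point $z\in\gamma$. On $\gamma\cap U$, give $\phi$ its value on the side of $B$. Every edge of the tree joins a region inside $B$ to a region outside $B$, so (1) holds.

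Let $s\colon U\to\{-1,0,1\}$ be $0$ on $B\cup f(B)$ and equal to $c$ elsewhere. The function
\[
\phi-\phi\circ f^{-1}-s
\]
is locally constant on $U$. This is clear away from $\gamma\cup f(\gamma)$. On leaving $B$ through $z$, both $\phi$ and $s$ jump by $c(z)$, and $\phi\circ f^{-1}$ does not jump. On leaving $f(B)$ through $f(z)$, the function $\phi$ does not jump, $\phi\circ f^{-1}$ jumps by $c(z)$, and $s$ jumps by $-c(z)$ by \eqref{eq:sign}. Since $U$ is connected, there is thus an integer $k$ with
\[
\phi(f(x))-\phi(x)=k+s(f(x))\qquad\text{for all } x\in U.
\]
For $x\in U\cap B$ the right side is $k$, and the left side is odd because $f(x)\notin B$. So $k\neq0$. Changing the signs of $\phi$, $s$ and $k$ if necessary, we have $k\geq1$, and (2) follows since $|s|\leq1$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Take $U$ and $\phi$ from Lemma \ref{lem:lyap}. Any component of $U\cap\inter B$ is disjoint from all its forward iterates, since $\phi$ is constant on it and strictly larger on them. This already proves Theorem \ref{th:free}.

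We turn to Theorem \ref{th:trap}, taking closures and boundaries in $U$. After adding an even constant, we may assume that $\phi$ vanishes at a chosen point $x_0\in U\cap B$. By (1), the set $X=\{\phi>0\}$ is open, and $\bd X$ is the union of the cross-cuts across which $\phi$ jumps from $0$ to $1$. These cross-cuts lie in $B$, so by (2) the sets $X$ and $Y=U\sm\cl X$ satisfy
\begin{equation}\label{eq:trap}
f(\cl X)\subset X\qquad\text{and, consequently,}\qquad f^{-1}(\cl Y)\subset Y.
\end{equation}
Moreover $\bd X\neq\emptyset$, because $X$ contains $f(x_0)$ but not $x_0$.

Consider the dual tree of the cross-cuts in $\bd X$. Its vertices are the components of $X$ and of $Y$. Direct each edge $\alpha$ toward the side containing $f(\alpha)$, and call the other side $D(\alpha)$. Thus $f(\alpha)$ misses $\cl D(\alpha)$. Start at a vertex $V_0$ and follow the arrows for as long as possible.

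\emph{Suppose the walk never stops.} It then crosses infinitely many edges $\alpha$, and $V_0\subset D(\alpha)$ for each of them. A path in $U$ from a point $x\in V_0$ to $f(x)$ misses one of these edges, so for that edge $D=D(\alpha)$ contains both $x$ and $f(x)$. The connected set $\cl D$ meets $f(D)$ and misses its boundary $f(\alpha)$. Hence $\cl D\subset f(D)$, and $D$ is a boundary trapping region with $\bd D\subset\gamma$.

\emph{Suppose the walk stops at a vertex $V$.} All edges $\alpha$ at $V$ point toward $V$, so $W=U\sm\cl V$ is the disjoint union of the corresponding cross-sections $D(\alpha)$. They form a locally finite family, since a compact connected set meeting $V$ and $D(\alpha)$ must meet $\alpha$. The components of $U\sm V$ are the sets $\cl D(\alpha)$. The connected set $f(\cl V)$ lies in none of them, because it contains every $f(\alpha)$. Therefore $f(V)$ meets $V$. As $V$ is a component of $X$ or of $Y$, it follows from \eqref{eq:trap} that $f(\cl V)\subset V$ or $f^{-1}(\cl V)\subset V$. Taking complements, $W$ is a boundary trapping region, and $\bd W\subset\gamma$.

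In both cases $\gamma$ is trapping in $U$, which proves Theorem \ref{th:trap}.\qed

\subsection{An application: surfaces of any genus}

The sphere entered the proof only through the dimension of $H_1(K;\Z/2)$. The function $\phi$ also shows where the wandering points are.

\begin{theorem}
Let $f$ be an orientation-preserving homeomorphism of a closed connected orientable surface of genus $g$. If a closed topological disk $B$ with $f(B)\cap B=\emptyset$ meets $2g+3$ pairwise disjoint invariant open topological disks, then for one of them, say $U$, the loop $\bd B$ is trapping in $U$ and every point of $U\cap B$ is wandering. The number $2g+3$ cannot be lowered.
\end{theorem}

\begin{proof}
Now $\chi(K)=-2g$, so $K$ contains at most $2g+2$ disjoint one-sided loops, and the rest of the argument is unchanged. The point $x_0\in U\cap B$ in \S\ref{sec:proof} was arbitrary, and $x_0\notin X$ while $f(x_0)\in X$. By \eqref{eq:trap} it has a neighborhood $N$ disjoint from $f(\cl_U X)$ and from $f(N)$, with $f(N)\subset X$. Since $f^n(N)\subset f(X)$ for $n\geq2$, the point $x_0$ is wandering.

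For the last assertion, let $f$ be a hyperelliptic involution (a half-turn if $g=0$), which has no wandering points. In the quotient sphere, choose a closed disk $B_0$ avoiding the $2g+2$ branch points. Choose also $2g+2$ disjoint open disks, each meeting $B_0$ and containing exactly one branch point. Their preimages are disjoint invariant open disks. Either lift of $B_0$ meets all of them and is disjoint from its image.
\end{proof}

\end{document}
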